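\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\mfS}{\mathfrak{S}}

\title{The Price of Conditioning on the Selection:\\
Masked Conformal Inference and Its Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection-conditional conformal prediction calibrates on the points that
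reproduce the selection event when swapped with a selected test unit. The
resulting sets are valid, but they need not be informative: for a simple
symmetric rule, conditioning on the number of selected units turns almost
every set into the whole real line. This paper gives a method that masks
some calibration labels and permutes the masked units together with the test
units. Under the exchangeability assumption of Jin and Ren (2025), and with
no symmetry of the rule, it has exact coverage given which of $L$ classes
contains the selected set. Its expected number of unbounded sets grows only
logarithmically in $L$. For covariate-dependent rules, a lower bound on all
valid methods matches this up to universal constants, jointly in the
calibration size $n$, the test size $m$, the level and $L$. For rules that
treat the test units symmetrically, we show that the minimax number of
unbounded sets under coverage given the \emph{entire} selected set is of order
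$\min\{m,(m/n)\log(2+m/n)\}$ at any fixed level $\alpha\le1/4$. The method
extends to rules that read calibration labels, with bounds in terms of the
number left unread. If all labels are read, no such bound is possible.
\end{abstract}

\section{Introduction}

Conformal prediction uses $n$ labeled calibration points to build a set that
covers the outcome of an exchangeable test point with probability $1-\alpha$
\citep{vovk2005}. When a data-driven rule first picks a subset $\hS$ of $m$
test units, this guarantee need not hold for the units that were picked. The
JOMI method of \citet{jin2025} repairs it. Their Theorem~1 gives coverage
conditional on $j\in\hS$ and on $\hS$ belonging to any prescribed collection
of subsets, provided the rule ignores the order of the calibration data.
The PEMI method of \citet{zheng2026} removes this proviso.

There are good reasons to condition on more than $j\in\hS$. Coverage given
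$|\hS|$ implies control of the false coverage rate (FCR)
\citep[Proposition~2]{jin2025}. Coverage given $\hS$ itself is what a
scientist needs when she is handed one particular shortlist. But each added
condition shrinks the set of calibration points that JOMI may use, a concern
raised in Section~2.2 of \citet{jin2025}. Their theorem bounds the excess
coverage in terms of the random size of this reference set, which may be
zero. It therefore allows every reported interval to be $\RR$, and
Example~\ref{ex} below shows that this essentially happens.

We ask how much of this loss is necessary. The answer is that the unavoidable
cost depends on the number of conditioning events only through its logarithm.

\subsection{Exchangeability via masking}

A swap holds the other $m-1$ test points fixed. Given those points, even one
summary of $\hS$ can reveal which of the remaining $n+1$ points is the test
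point, and then nothing is left to compare it with. We avoid this by
conditioning on less. We discard the labels of $s$ randomly chosen
calibration units and pool these units with the other test units. The
selection event can now be reproduced by rearranging the pool as well as by
swapping. The masked units also drive the analysis: any way of recognizing
test points must, unless it uses many bits about the selection, mistake
masked calibration points for test points at a comparable rate.

\subsection{Preview of contributions}

Suppose we condition on which of $L$ classes contains $\hS$.
\begin{itemize}
\item \emph{Validity with explicit sharpness} (Section~\ref{sec:method}).
Our sets have the coverage guarantees of JOMI and PEMI under the assumption
of \citet{jin2025}, with no invariance condition. For covariate-dependent
rules, the expected number of selected units with an unbounded set is at most
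\[
\frac{6m}{\alpha n}+\Big(\frac{6m}{n}+\frac32\Big)\log L .
\]
A similar bound replaces the reference-set term in the excess coverage. For
test-symmetric rules, $L=m$ already gives coverage conditional on all of
$\hS$. When $n=m$ this leaves $O(\log m)$ unbounded sets, where JOMI can have
order $m$.
\item \emph{Label-dependent rules} (Section~\ref{sec:labels}). The bounds
persist with $n$ replaced by the number of labels that the rule does not
read. Some such restriction is necessary.
\item \emph{Optimality} (Section~\ref{sec:opt}). We find the minimax number
of unbounded sets up to universal constants, and separately its order for
test-symmetric rules. The lower bounds apply even to methods that are valid
only for i.i.d.\ data.
\item \emph{Computation} (Section~\ref{sec:mc}). A Monte Carlo version has
exact coverage and attains the first of these rates with $Ln$ calls to the
rule per selected unit.
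\end{itemize}
Related work is discussed in Appendix~\ref{app:related}, and the proofs are in
Appendix~\ref{app:proofs}.

\paragraph{Notations.} Write $[k]=\{1,\dots,k\}$, $N=n+m$ and
$Z_i=(X_i,Y_i)$ with $Y_i\in\RR$. The observed data are
$D=(Z_1,\dots,Z_n,X_{n+1},\dots,X_N)$. Logarithms are natural.

\section{Problem setup}

\subsection{Selection-conditional coverage}

Fix $\alpha\in(0,1)$ and a selection rule $\hS=\cS(D)\subseteq[m]$. The rule is
\emph{covariate-dependent} if it uses no labels. It is \emph{equivariant} if
permuting the test points permutes $\hS$ in the same way. Fix a partition
$\mfS_1,\dots,\mfS_L$ of the subsets of $[m]$; the classes are the selection
taxonomies of \citet{jin2025}. Let $G=G(D)$ be the index of the class that
contains $\hS$, and put $E_{j,g}=\{j\in\hS,\ G=g\}$. We require
\begin{equation}\label{eq:scc}
\PP(Y_{n+j}\in\hC_j\mid E_{j,g})\ge1-\alpha
\qquad\text{whenever }\PP(E_{j,g})>0 .
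\end{equation}
Taking $L=1$ conditions on selection alone. Classifying by $|\hS|$ needs
$L=m$, since the class of the empty set is irrelevant. Our only distributional
assumption is that of \citet[Theorem~1]{jin2025}.

\begin{assumption}\label{as}
For every $j\in[m]$, the points $Z_1,\dots,Z_n,Z_{n+j}$ are exchangeable
given $(X_{n+k})_{k\ne j}$.
\end{assumption}

\subsection{Measures of informativeness}

Reporting $\hC_j=\RR$ always satisfies \eqref{eq:scc}. We measure the price of
\eqref{eq:scc} by
\[
N_\infty=\#\{j\in\hS:\hC_j\text{ is unbounded}\},\qquad
\Delta=\sum_{j,g}\PP(E_{j,g})\big\{\PP(Y_{n+j}\in\hC_j\mid E_{j,g})-(1-\alpha)\big\}.
\]
Thus $\Delta$ is the expected number of selected units covered in excess of
the nominal level. We use a fixed real-valued score $V$ for which each set
$\{y:V(x,y)\le v\}$, $v\in\RR$, is bounded, such as $|y-\widehat\mu(x)|$. We
write $V_i=V(Z_i)$.

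\section{Masked conformal inference}\label{sec:method}

Until Section~\ref{sec:labels}, the rule is covariate-dependent.

\subsection{Warm-up: where swapping fails}

JOMI calibrates on the set $\widehat{\mathcal R}_j$ of those $i\in[n]$ for
which $E_{j,G}$ still occurs after units $i$ and $n+j$ are swapped. It returns
$\RR$ exactly when $1+|\widehat{\mathcal R}_j|<1/\alpha$. Given the other test
covariates and the unordered collection $Z_1,\dots,Z_n,Z_{n+j}$, suppose that
$k$ of these points would produce $E_{j,g}$ as the test point. Then $E_{j,g}$
has probability $k/(n+1)$, and on it $1+|\widehat{\mathcal R}_j|=k$. Summing
over $(j,g)$ gives $\EE N_\infty\le Lm/(\alpha(n+1))$. For $L=m=n$ this says
nothing, and the fault lies with the method.

\begin{example}\label{ex}
Let the data be i.i.d., and let each covariate include a continuous score and
an independent entry $\zeta_i$ uniform on $\{0,\dots,m-1\}$. Select the $K$
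test units of highest score, where $K=1+(\sum_j\zeta_{n+j}\bmod m)$. This rule
is equivariant and ignores the calibration data. A swap preserves $|\hS|$ only
if $\zeta_i=\zeta_{n+j}$. So if we condition on $|\hS|$, then
$|\widehat{\mathcal R}_j|$ is at most a $\mathrm{Bin}(n,1/m)$ variable that is
independent of the test data. For $n=m$ and $\alpha=0.1$, JOMI gives a
selected unit a bounded set with probability at most
$\binom m9m^{-9}\le1/9!<3\cdot10^{-6}$. PEMI with all permutations reduces to
JOMI for invariant rules \citep[Remark~2.1]{zheng2026}.
\end{example}

\subsection{Conformal inference via masked permutations}

Fix an integer $2\le s\le n$ and put $r=n-s$. Draw a uniform $s$-subset
$H\subseteq[n]$ independently of the data; the labels in $H$ are masked. Let
$B=[n]\setminus H$ and $K_j=B\cup\{n+j\}$. For a permutation $\pi$ of $[N]$, let
$D_\pi$ be the data set with unit $\pi(a)$ in position $a$. Define
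\[
\Pi_j=\big\{\pi:\ \pi(n+j)\in K_j,\ \ K_j\subseteq\pi([n]\cup\{n+j\})\big\}.
\]
Such a $\pi$ makes one member of $K_j$ the $j$th test unit and puts the others
in calibration positions. All remaining units move freely. For $j\in\hS$ and
$i\in K_j$, set
\begin{equation}\label{eq:w}
W_{j,i}=\#\{\pi\in\Pi_j:\ \pi(n+j)=i,\ j\in\cS(D_\pi),\ G(D_\pi)=G\},\qquad
w_{j,i}=\frac{W_{j,i}}{\sum_{k\in K_j}W_{j,k}} .
\end{equation}
The identity permutation is counted, so the denominator is positive. Our
prediction set is
\begin{equation}\label{eq:C}
\hC_j=\Big\{y:\ w_{j,n+j}+\sum_{i\in B}w_{j,i}\ind\{V_i\ge V(X_{n+j},y)\}>\alpha\Big\}
=\{y:V(X_{n+j},y)\le\widehat q_j\},
\end{equation}
where $\widehat q_j$ is the $(1-\alpha)$-quantile of
$\sum_{i\in B}w_{j,i}\delta_{V_i}+w_{j,n+j}\delta_{+\infty}$. It is unbounded
exactly when $w_{j,n+j}>\alpha$. The randomized set $\hC_j^{\rm rand}$ is
obtained by multiplying $w_{j,n+j}$, and the weights of scores equal to
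$V(X_{n+j},y)$, by an independent $\mathrm{Unif}[0,1]$ variable in the first
expression.

\subsection{Theoretical guarantees}

With $h=\log L$, define for $\ell\ge1$
\begin{equation}\label{eq:psi}
\Psi(\ell)=\min\Bigg\{\frac{Lm\ell}{r+1},\
\frac{3h}{\log\big(1+\frac sm\cdot\frac{h}{h+s\ell/(r+1)}\big)}\Bigg\},
\end{equation}
omitting the second term if $L=1$. Since $1/\log(1+t)\le1/t+1/2$,
\begin{equation}\label{eq:simple}
\Psi(\ell)\le\frac{3m\ell}{n-s+1}+3\Big(\frac ms+\frac12\Big)\log L .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as} holds. For any covariate-dependent rule and any
partition into $L$ classes, the following are true.
\begin{enumerate}
\item[(a)] $\hC_j$ satisfies \eqref{eq:scc}, and $\hC_j^{\rm rand}$ satisfies
it with equality.
\item[(b)] If for each $j$ the scores $V_1,\dots,V_n,V_{n+j}$ are almost surely
distinct, then $\Delta\le\Psi(1)$.
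\item[(c)] $\EE N_\infty\le\Psi(1/\alpha)$.
\item[(d)] For $\ell\in[r]$, the expected number of $j\in\hS$ for which
$\widehat q_j$ exceeds the $\ell$th largest of $(V_i)_{i\in B}$ is at most
$\Psi(\ell)/\alpha$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}; here is the idea. An observer sees
the unordered points of $K_j$, the unordered covariates of all other units,
and the selection event. For this observer, $w_{j,i}$ is the probability that
point $i$ is the $j$th test point, which gives (a). Large weights would let
the observer guess many test points. Lemma~\ref{lem:guess} shows that no
strategy with $\ell$ guesses per unit succeeds for more than $\Psi(\ell)$ units
on average. This gives (b)--(d).

The choice $s=\lceil n/2\rceil$ gives the bound in the introduction. One may
also keep nearly all labels. For instance, if $n=m$ and $L\le m$, masking
$\lceil\sqrt n\rceil$ labels gives $\EE N_\infty=O(1/\alpha+\sqrt m\log m)$.

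\begin{corollary}\label{cor}
Suppose also that the rule is equivariant, and classify by $|\hS|$. Then
\[
\PP(Y_{n+j}\in\hC_j\mid\hS=S)\ge1-\alpha
\]
for all $j\in S\subseteq[m]$ with $\PP(\hS=S)>0$, with equality for
$\hC_j^{\rm rand}$. In particular the FCR is at most $\alpha$. For $n\ge3$ and
$s=\lceil n/2\rceil$, we have
$\EE N_\infty\le6m/(\alpha n)+(6m/n+3/2)\log m$.
\end{corollary}

In Example~\ref{ex} with $n=m=10^4$ and $\alpha=0.1$, the rule selects
$5000.5$ units on average. JOMI gives more than $5000$ of them an unbounded
set in expectation. Our method gives at most $130$.

\subsection{Rules that read calibration labels}\label{sec:labels}

Now let the rule read the labels in $F=\{u+1,\dots,n\}$, leaving $u$ unread.
Take $2\le s\le u$, draw $H$ from $[u]$, and keep $B=[n]\setminus H$. Add the
condition $\pi(F)\subseteq K_j$ to the definition of $\Pi_j$. The rule can then
be evaluated on $D_\pi$ once a value $y$ is imputed for $Y_{n+j}$. Formula
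\eqref{eq:w} gives weights $w_{j,i}(y)$, and we use them in the first
expression of \eqref{eq:C} and in its randomized form. If instead nothing is
masked and the other test units are held fixed, this recipe is the permutation
construction of PEMI, and for invariant rules it is JOMI.

\begin{theorem}\label{thm:labels}
Suppose Assumption~\ref{as} holds, and let $\Psi_u$ be \eqref{eq:psi} with
$r=u-s$. For any rule that reads only the labels in $F$,
Theorem~\ref{thm:main}(a) holds and $\EE N_\infty\le2\Psi_u(2/\alpha)$. If there
are no ties, then $\Delta\le\Psi_u(1)$.
\end{theorem}

One would like such a bound with no unread labels at all. This is impossible,
even for $L=1$ and a rule that selects everything with probability one.

\begin{proposition}\label{prop:imp}
Let $\hS=[m]$ if $\max_{i\le n}|Y_i|\le1$, and $\hS=\varnothing$ otherwise. If a
method satisfies \eqref{eq:scc} with $L=1$ for all i.i.d.\ data, then
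$\EE N_\infty\ge(1-\alpha)m$ for every i.i.d.\ law with $|Y|\le1$.
\end{proposition}

\section{Optimality}\label{sec:opt}

Define the minimax number of unbounded sets by
\[
R(n,m,\alpha,L)=\sup_{\text{rule, partition}}\ \inf_{\text{method}}\
\sup_{\text{law}}\ \EE N_\infty .
\]
The first supremum is over covariate-dependent rules, on any covariate space,
and partitions into at most $L$ classes. A method may be randomized and may
depend on the rule and the partition. It must satisfy \eqref{eq:scc} under
every law obeying Assumption~\ref{as}, and the last supremum is over these
laws. Put
\[
\Phi(n,m,\alpha,L)=\min\Bigg\{m,\ \frac{Lm}{\alpha n},\
\frac{\log L}{\log\big(1+\frac nm\min\{1,\alpha\log L\}\big)}\Bigg\},
\]
omitting the last term if $L=1$.

\begin{theorem}\label{thm:minimax}
For all $n,m\ge1$, $0<\alpha\le1/4$ and $1\le L\le2^{\lfloor m/2\rfloor}$,
\[
2^{-16}\,\Phi(n,m,\alpha,L)\le R(n,m,\alpha,L)\le12\,\Phi(n,m,\alpha,L).
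\]
The upper bound holds for every $L$, and for $n\ge3$ it is attained by
\eqref{eq:C} with $s=\lceil n/2\rceil$.
\end{theorem}

For $m\ge n$, the rate is $\min\{m,(m/n)(1/\alpha+\log L)\}$. In that regime,
$e^{1/\alpha}$ classes cost only a constant factor more than one class.

For equivariant rules we can also settle the strongest guarantee. Let
$R_{\rm eq}(n,m,\alpha)$ be defined like $R$, but with equivariant
covariate-dependent rules and with coverage required given $\hS=S$ for every
$S$.

\begin{theorem}\label{thm:eq}
For $0<\alpha\le1/4$ there is a constant $C_\alpha$ such that, for all
$n,m\ge1$,
\[
2^{-14}\varphi\le R_{\rm eq}(n,m,\alpha)\le C_\alpha\varphi,\qquad
\varphi=\min\Big\{m,\ \frac mn\log\Big(2+\frac mn\Big)\Big\}.
\]
\end{theorem}

At fixed $\alpha$, conditioning on selection alone costs order $m/n$ by
Theorem~\ref{thm:minimax}. Conditioning on the entire selected set therefore
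has the same order of cost when $m=O(n)$, and adds a logarithmic factor when
$m\gg n$ (until all $m$ sets are unbounded). The upper bound uses a
conservative variant of \eqref{eq:C}.

Both lower bounds remain true when only i.i.d.\ laws are considered, both for
validity and for the risk. Both use rules that ignore the order of the
calibration data.

\begin{remark}[What is not settled]
The optimality results concern unbounded sets, not the lengths of bounded
ones. We do not determine the dependence on $\alpha$ in Theorem~\ref{thm:eq}.
For label-reading rules, Theorems~\ref{thm:labels} and~\ref{thm:minimax}
determine the rate when $u$ is a constant fraction of $n$, and
Proposition~\ref{prop:imp} does so when $u=0$; the case $0<u\ll n$ is open.
Finally, for stable rules such as top-$K$ selection with fixed $K$, JOMI loses
nothing by conditioning on the size and discards no labels.
\end{remark}

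\section{A computationally tractable version}\label{sec:mc}

Enumerating $\Pi_j$ is infeasible, but sampling from it is easy. Consider a
covariate-dependent rule. Pick $\pi(n+j)$ uniformly from $K_j$, and pick $s$
units uniformly from outside $K_j$. Put these $s$ units and the rest of $K_j$
in the calibration positions in random order. Put the remaining units in the
other test positions in random order. Draw $\pi_1,\dots,\pi_M$ independently in
this way, let $\pi_0$ be the identity, and count in \eqref{eq:w} only
$\pi_0,\dots,\pi_M$, with multiplicity.

\begin{proposition}\label{prop:mc}
Under Assumption~\ref{as}, the resulting sets satisfy
Theorem~\ref{thm:main}(a) and the coverage statements of Corollary~\ref{cor}
for every $M\ge1$. Moreover,
$\EE N_\infty\le\Psi(2/\alpha)+16Lm/(\alpha M)$.
\end{proposition}

With $M=Ln$ and $s=\lceil n/2\rceil$, this is the rate of
Theorem~\ref{thm:minimax}. For an equivariant rule, $mn$ calls per selected
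unit thus give coverage conditional on $\hS$, with the bound of
Corollary~\ref{cor} up to a constant factor.

\appendix
\section{Related works}\label{app:related}

The closest works are \citet{jin2025} and \citet{zheng2026}. We take the
coverage target, the taxonomies and Assumption~\ref{as} from the former. From
the latter we take the idea of treating asymmetric rules through
selection-preserving permutations, and of sampling those permutations.
Selective conformal prediction was studied earlier by \citet{bao2024}, and
online by \citet{sale2025}. \citet{gazin2024} and \citet{solomon2026} design the
selection together with the sets and target the FCR, whereas our rule is
given. We are not aware of an earlier minimax rate for unbounded sets under
\eqref{eq:scc}.

Theorem~\ref{thm:main}(a) is an instance of a known principle: reveal partial
information, then calibrate with the conditional law of the test point
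\citep{tibshirani2019,barber2025}. That conditioning on less can give more
informative inference is also familiar \citep{fithian2014}. What is new here
is the choice of information to reveal and the bounds it permits.
Lemma~\ref{lem:guess} uses the entropy method for selection bias
\citep{russo2016}, with the masked units as a ghost sample in the spirit of
\citet{steinke2020} and \citet{haghifam2022}. It also uses the permanent
inequality of \citet{carlen2006}.

Our lower bounds adapt the contamination arguments behind the impossibility of
conditional coverage \citep{vovk2012,lei2014,barber2021}.
\citet{tibshirani2026} treat universality, impossibility and optimality of
conformal prediction through hypothesis testing; their optimality result is
for marginal coverage.

\section{Technical proofs}\label{app:proofs}

\subsection{The weights as conditional probabilities}

We first show that Assumption~\ref{as} allows masked units to be exchanged
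with test units.

\begin{lemma}\label{lem:sym}
Let $0\le q\le n-1$, and let $(a_1,\dots,a_N)$ be an ordering of $[N]$ in which
at most one of $a_1,\dots,a_q$ exceeds $n$. Under Assumption~\ref{as}, the law
of $(Z_{a_1},\dots,Z_{a_q},X_{a_{q+1}},\dots,X_{a_N})$ does not depend on the
ordering.
\end{lemma}

\begin{proof}
Choose $j$ with $\{a_1,\dots,a_q\}\subseteq[n]\cup\{n+j\}$. By
Assumption~\ref{as}, permuting the latter set does not change the law, so we
may assume $a_k=k$ for $k\le q$. For $b>q$ with $b\ne n$, the transposition
$(n\ b)$ fixes $[q]$ and is a permutation of $[n]\cup\{n+j'\}$ for some $j'$.
It therefore preserves the law of $(Z_1,\dots,Z_q,X_{q+1},\dots,X_N)$. These
transpositions generate all permutations of $\{q+1,\dots,N\}$.
\end{proof}

We now work in the setting of Section~\ref{sec:labels}, which includes
covariate-dependent rules as the case $u=n$. Fix $j$ and put $q=n-s+1\le n-1$.
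Let $\Omega$ be the set of orderings of $[N]$ whose first $q$ entries are, in
some order, $n+j$, the elements of $F$, and $u-s$ elements of $[u]$. Let
$\omega$ list $K_j$ in random order and then its complement in random order.
Then $\omega$ is uniform on $\Omega$ and independent of the data. Put
\[
\xi=(Z_{\omega_1},\dots,Z_{\omega_q},X_{\omega_{q+1}},\dots,X_{\omega_N}).
\]
We call the coordinates of $\xi$ \emph{slots}, and let $T$ be the slot with
$\omega_T=n+j$. For $\omega'\in\Omega$, let $D(\xi,\omega')$ have the content of
slot $k$ in position $\omega'_k$. The rule can be evaluated on it, and its
actual input is $D(\xi,\omega)$.

\begin{lemma}\label{lem:post}
Given $\xi$, the ordering $\omega$ is uniform on $\Omega$. On $E_{j,g}$ we have
$w_{j,\omega_k}(Y_{n+j})=\PP(T=k\mid\xi,E_{j,g})$ for $k\le q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym}, the law of $\xi$ given $\omega$ does not depend on
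$\omega$. Hence the two are independent. So $\PP(T=k,E_{j,g}\mid\xi)$ is
proportional to the number of $\omega'\in\Omega$ with $\omega'_k=n+j$ for which
$D(\xi,\omega')$ produces $E_{j,g}$. The map
$\omega'\mapsto\pi=\omega\circ(\omega')^{-1}$ is a bijection from $\Omega$ to
$\Pi_j$. It takes $D(\xi,\omega')$ to $D_\pi$, with the true label imputed, and
$\omega'_k=n+j$ is equivalent to $\pi(n+j)=\omega_k$. On $E_{j,g}$ the count is
therefore $W_{j,\omega_k}(Y_{n+j})$.
\end{proof}

\subsection{A guessing lemma}

We use the following form of \citet[Theorem~1.1]{carlen2006}. If $\tau$ is a
uniform bijection between two finite sets and the functions $f_a$ are
nonnegative, then
\begin{equation}\label{eq:cll}
\EE\prod_af_a(\tau(a))\le\prod_a\big(\EE f_a(\tau(a))^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:guess}
Let $\sigma$ be a uniform permutation of $[N]$, and let $H$, $B$, $K_j$ be as in
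Section~3.2, independent of $\sigma$. Let $G\in[L]$ be any function of
$\sigma$, and put $p_g=\PP(G=g)$. For each $j$, $g$ and $(r+1)$-set
$\kappa\subseteq[N]$, fix a list $\Lambda_j(g,\kappa)\subseteq\kappa$ of size at
most $\ell$. Define
\[
Q_g=\sum_{j=1}^m\ind\{\sigma(n+j)\in\Lambda_j(g,\sigma(K_j))\}.
\]
Then $\EE Q_G\le\Psi(\ell)$. Moreover, if $\mu>0$,
$\lambda=\log(1+\frac sm(1-e^{-\mu}))$ and $b=s\ell/(r+1)$, then
\begin{equation}\label{eq:cond}
\lambda\,\EE[Q_g\mid G=g]\le2\log(1/p_g)+\mu b\qquad\text{whenever }p_g>0 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\sigma(K_j)$, the value $\sigma(n+j)$ is uniform on that set. Hence
$\EE Q_G\le\sum_g\EE Q_g\le Lm\ell/(r+1)$, which is the first term of $\Psi$.

Fix $g$. For $z\notin\sigma(B)$, put
$\chi_j(z)=\ind\{z\in\Lambda_j(g,\sigma(B)\cup\{z\})\}$ and
$\bar\chi=m^{-1}\sum_j\chi_j$. Then $Q_g=\sum_j\chi_j(\sigma(n+j))$. Its
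counterpart on the masked units is $Q'_g=\sum_{a\in H}\bar\chi(\sigma(a))$.

First condition on $\sigma$, and pick $a$ uniformly from $H$. Given
$B\cup\{a\}$, the index $a$ is uniform on that set. So $\chi_j(\sigma(a))=1$ has
probability at most $\ell/(r+1)$, and $\EE[Q'_g\mid\sigma]\le b$. As $G$ is a
function of $\sigma$,
\begin{equation}\label{eq:ghost}
\EE[Q'_g\mid G=g]\le b .
\end{equation}

Next condition instead on $H$ and on the restriction of $\sigma$ to $B$. The
functions $\chi_j$ are now fixed, and $\sigma$ is a uniform bijection from the
other $m+s$ positions to the other $m+s$ values. Let $\theta_j$ be the average
of $\chi_j$ over these values, and put $\theta=m^{-1}\sum_j\theta_j$. Apply
\eqref{eq:cll} with $f_{n+j}=e^{\lambda\chi_j/2}$, and with
$f_a=e^{-\mu\bar\chi/2}$ for $a\in H$. Since $e^{-\mu t}\le1-(1-e^{-\mu})t$ on
$[0,1]$, the conditional mean of $e^{(\lambda Q_g-\mu Q'_g)/2}$ is at most
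\[
\Big[\big(1-(1-e^{-\mu})\theta\big)^s\prod_j\big(1+(e^\lambda-1)\theta_j\big)\Big]^{1/2}
\le\exp\Big(\frac\theta2\big[m(e^\lambda-1)-s(1-e^{-\mu})\big]\Big)=1 .
\]
The unconditional mean is then at most $1$, and the mean given $G=g$ is at
most $1/p_g$. Jensen's inequality gives
$\EE[\lambda Q_g-\mu Q'_g\mid G=g]\le2\log(1/p_g)$. With \eqref{eq:ghost}, this
proves \eqref{eq:cond}.

Finally, average \eqref{eq:cond} over $g$ and use
$\sum_gp_g\log(1/p_g)\le h$. For $L\ge2$, choose $\mu=\log(1+h/b)$. Then
$\mu b\le h$ and $1-e^{-\mu}=h/(h+b)$, which gives the second term of $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{app:main}

\textbf{Proof of (a).} Condition on $\xi$ and $E_{j,g}$. The scores
$v_1,\dots,v_q$ of the labeled slots are then fixed. By Lemma~\ref{lem:post},
so are their weights $w_1,\dots,w_q$, and $T$ has law $w$. Miscoverage is the
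event $\sum_kw_k\ind\{v_k\ge v_T\}\le\alpha$, which has probability at most
$\alpha$. The randomized version of this sum is the randomized probability
integral transform of $v_T$, so it is uniform. If the scores are distinct, the
slots that lead to miscoverage form the longest run of top scores with total
weight at most $\alpha$. This weight exceeds $\alpha-\max_kw_k$. Hence
\begin{equation}\label{eq:delta}
\Delta\le\EE\sum_{j\in\hS}\max_{i\in K_j}w_{j,i}.
\end{equation}

\textbf{Proof of (b)--(d).} The covariates are exchangeable by
Lemma~\ref{lem:sym} with $q=0$. Draw an independent uniform permutation
$\sigma$ and define $x=(x_1,\dots,x_N)$ by $x_{\sigma(a)}=X_a$. Then $\sigma$ is
independent of $x$. Condition on $x$, so that $\hS$ and $G$ are functions of
$\sigma$.

Given $\sigma(K_j)=\kappa$, the permutation $\sigma$ is uniform on
\[
\big\{\sigma':\ \sigma'(n+j)\in\kappa\subseteq\sigma'([n]\cup\{n+j\})\big\},
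\]
because each such $\sigma'$ is compatible with exactly one $H$. This set equals
$\{\sigma\circ\pi:\pi\in\Pi_j\}$. So on $E_{j,g}$, giving the value $\sigma(i)$
the weight $w_{j,i}$ defines a distribution on $\kappa$ that depends only on
$(j,g,\kappa)$. It is the law of $\sigma(n+j)$ given $\kappa$ and $E_{j,g}$.

We apply Lemma~\ref{lem:guess} twice, with empty lists when the conditioning
event is impossible. First list the values of weight greater than
$\beta\in(0,1)$, of which there are fewer than $1/\beta$. Then list the $\ell$
heaviest values. Writing $A_j(\ell)$ for the sum of the $\ell$ largest weights
of unit $j$, we obtain
\begin{equation}\label{eq:two}
\EE\,\#\{j\in\hS:w_{j,n+j}>\beta\}\le\Psi(1/\beta),\qquad
\EE\sum_{j\in\hS}A_j(\ell)\le\Psi(\ell).
\end{equation}
The first inequality gives (c). The second, with \eqref{eq:delta}, gives (b).
If $\widehat q_j$ exceeds the $\ell$th largest retained score, then at most
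$\ell$ of the weighted points lie in $[\widehat q_j,\infty]$. Their total weight
exceeds $\alpha$, so $A_j(\ell)>\alpha$. Markov's inequality gives (d).\qed

\textbf{Proof of Corollary~\ref{cor}.} Fix $j$, and let $\tau$ permute the test
positions other than $n+j$. Given $H$, Lemma~\ref{lem:sym} shows that $\tau$
preserves the joint law of all covariates and the labels in $K_j$. By
equivariance, it permutes $\hS$ and leaves $|\hS|$ and the event $j\in\hS$
unchanged. It also leaves $\hC_j$ unchanged, since $\pi\mapsto\tau\circ\pi$ is a
bijection of $\Pi_j$ that preserves $\pi(n+j)$. Thus $\PP(\hS=S)$ and
$\PP(\hS=S,\,Y_{n+j}\in\hC_j)$ depend on $S\ni j$ only through $|S|$. Coverage
given $\hS=S$ therefore equals coverage given $j\in\hS$ and $|\hS|=|S|$. The
same holds for $\hC_j^{\rm rand}$. The FCR bound follows by conditioning on
$\hS$, and the last claim is \eqref{eq:simple} with $L=m$.\qed

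\subsection{Proof of Theorem~\ref{thm:labels} and Proposition~\ref{prop:imp}}

\textbf{Proof of Theorem~\ref{thm:labels}.} The proofs of
Theorem~\ref{thm:main}(a) and \eqref{eq:delta} use only Lemma~\ref{lem:post}.
They apply here with the weights $w_{j,i}(Y_{n+j})$.

Let $w^\circ$ be the weights computed from those $\pi\in\Pi_j$ that fix $F$
pointwise. Given $(Z_i)_{i\in F}$, the rule is covariate-dependent and
Assumption~\ref{as} holds with $u$ calibration units. So $w^\circ$ satisfies
\eqref{eq:two} with $\Psi_u$ in place of $\Psi$. Let $f$ record which slot each
position of $F$ occupies in $\omega$. By the bijection in
Lemma~\ref{lem:post}, $w^\circ$ is the law of $T$ given $(\xi,E_{j,g},f)$.
Averaging it over $f$ gives the law of $T$ given $(\xi,E_{j,g})$. By convexity
of the maximum and \eqref{eq:delta}, $\Delta\le\Psi_u(1)$.

Now condition on $\xi$, $E_{j,g}$ and $T=k$. For each placement $f'$ of $F$ that
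avoids slot $k$, let $d_{f'}$ count the $\omega'\in\Omega$ with placement $f'$
that produce $E_{j,g}$. Let $a_{f'}$ count those among them with
$\omega'_k=n+j$. Neither count involves the label in slot $k$, so
\[
\sup_yw_{j,n+j}(y)\le\frac{\sum_{f'}a_{f'}}{\sum_{f'}d_{f'}} .
\]
If $\hC_j$ is unbounded, the left side exceeds $\alpha$. In that case the
placements with $a_{f'}\le\alpha d_{f'}/2$ contribute less than half of
$\sum a_{f'}$. The true placement $f$ has conditional law proportional to
$a_{f'}$, and $w^\circ_{j,n+j}=a_f/d_f$. So whenever the right side exceeds
$\alpha$, we have $w^\circ_{j,n+j}>\alpha/2$ with conditional probability at
least $1/2$. Summing over $(j,g)$ and using \eqref{eq:two} gives
$\EE N_\infty\le2\Psi_u(2/\alpha)$.\qed

\textbf{Proof of Proposition~\ref{prop:imp}.} Let $P$ have $|Y|\le1$. For $y>1$
and $\eta\in(0,1)$, put $P'=(1-\eta)P+\eta(P_X\otimes\delta_y)$. Under $P'$ and
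given selection, the observed data have the same law as under $P$.
Independently of them, $Y_{n+j}=y$ with probability $\eta$. Validity under $P'$
gives $\eta\,\PP_P(y\notin\hC_j)\le\alpha$. Letting $\eta\uparrow1$ gives
$\PP_P(y\in\hC_j)\ge1-\alpha$. By the reverse Fatou lemma, $\hC_j$ contains
infinitely many integers with probability at least $1-\alpha$.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:lower}

Write $\Phi=\Phi(n,m,\alpha,L)$, $h=\log L$ and
$\gamma=(n/m)\min\{1,\alpha h\}$. For $L\ge2$,
\begin{equation}\label{eq:gamma}
\frac{h}{\log(1+\gamma)}\ge\frac h\gamma=\frac mn\max\Big\{h,\frac1\alpha\Big\}.
\end{equation}

\textbf{Upper bound.} If $n\le2$, then $\Phi=m$ and we may report $\RR$.
Otherwise $s=\lceil n/2\rceil$ gives $r+1\ge s\ge n/2$. The first term of
$\Psi(1/\alpha)$ is at most $2Lm/(\alpha n)$. Since
$h/(h+1/\alpha)\ge\min\{1,\alpha h\}/2$, the second is at most
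$3h/\log(1+\gamma/4)\le12h/\log(1+\gamma)$. Also $N_\infty\le m$.

\textbf{Lower bound.} Let $d=\lfloor1/(8\alpha)\rfloor$.

\begin{lemma}\label{lem:contam}
Let $P$ be an i.i.d.\ law with $Y\equiv0$. Let $E$ be an event of positive
probability, determined by the covariates, on which $X_{n+j}$ lies in a fixed
set $A$ that contains at most $d$ calibration covariates. If
$\PP(Y_{n+j}\in\hC_j\mid E)\ge1-\alpha$ for every i.i.d.\ law with covariate
distribution $P_X$, then $\PP_P(\hC_j\text{ is unbounded}\mid E)\ge1/2$.
\end{lemma}

\begin{proof}
Change the label of each unit in $A$ to $y\ne0$, independently with
probability $4\alpha$. Given covariates in $E$, the probability that unit $n+j$
is changed and no calibration unit is changed is at least
$4\alpha(1-4\alpha d)\ge2\alpha$. The observed data are then those seen under
$P$. Hence $2\alpha\,\PP_P(y\notin\hC_j\mid E)\le\alpha$. Apply the reverse Fatou
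lemma along $y=1,2,\dots$.
\end{proof}

Let $Y\equiv0$, and let $X=(X^{(0)},\dots,X^{(L)})$ have independent uniform
coordinates. For $\varepsilon\in(0,1]$, put $A_g=\{X^{(g)}\le\varepsilon\}$.
Call the first $m_0=\lceil m/2\rceil$ test units \emph{active}. Let $c_g$ and
$t_g$ count the calibration units and the active units in $A_g$. These $2L$
counts are independent, with laws $\mathrm{Bin}(n,\varepsilon)$ and
$\mathrm{Bin}(m_0,\varepsilon)$.

Fix distinct subsets $J_1,\dots,J_L$ of the $\lfloor m/2\rfloor$ inactive
indices. Put a set in class $g$ if its inactive part is $J_g$, and put all
remaining sets in class $1$. The rule chooses the first $g$ that maximizes
$t_g$ subject to $c_g\le d$. It selects $J_g$ and the active units in $A_g$. If
no $g$ qualifies, it selects nothing. Lemma~\ref{lem:contam} applies to
$E_{j,g}$ for every active $j$, so any valid method has
\[
\EE N_\infty\ge\Gamma/2,\qquad\Gamma:=\EE\max_gt_g\ind\{c_g\le d\}.
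\]
It remains to choose $\varepsilon$ with $\Gamma\ge2^{-15}\Phi$. We use
$1-(1-p)^k\ge\min\{1,kp\}/2$. We also use that $\PP(c_g\le d)\ge1/2$ whenever
$n\varepsilon\le1/(16\alpha)$, by Markov's inequality. Put
$\varepsilon_0=\min\{1,1/(16\alpha n)\}$, so that
$m_0\varepsilon_0\ge\min\{m,m/(\alpha n)\}/32$.

\emph{Case 1: $L\le3$.} Take $\varepsilon=\varepsilon_0$. A single $g$ gives
$\Gamma\ge\min\{m,m/(\alpha n)\}/64\ge\Phi/192$.

\emph{Case 2: $\Phi<128$.} Take $\varepsilon=\varepsilon_0$. The probability
$p=\PP(c_g\le d,\,t_g\ge1)$ is at least $\min\{1,m_0\varepsilon_0\}/4$. Hence
\[
\Gamma\ge\tfrac12\min\{1,Lp\}\ge2^{-8}\min\{1,Lm/(\alpha n)\}\ge2^{-15}\Phi .
\]

\emph{Case 3: $L\ge4$ and $\Phi\ge128$.} Take
\[
a=\lfloor\Phi/128\rfloor\ge\Phi/256,\qquad
\varepsilon=\min\Big\{\frac12,\ \frac{\max\{h,1/(4\alpha)\}}{4n}\Big\}.
\]
If $h\ge1/(4\alpha)$, then $\PP(c_g=0)\ge e^{-2n\varepsilon}\ge e^{-h/2}$.
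Otherwise $\PP(c_g\le d)\ge1/2\ge e^{-h/2}$.

We claim that also $\PP(t_g\ge a)\ge e^{-h/2}$. Let $\nu=m_0\varepsilon$. If
$a\le\nu$, the probability is at least $1/2$, because a binomial median is at
least the integer part of the mean \citep{kaas1980}. Suppose $a>\nu$. Since
$a\le m/128$, we have $\varepsilon<1/2$, so $\nu\ge h/(32\gamma)$ by
\eqref{eq:gamma}. As $a\le h/(128\log(1+\gamma))$, it follows that
\[
4a/\nu\le\gamma/\log(1+\gamma)\le1+\gamma .
\]
Form $a$ disjoint blocks of $\lfloor m_0/a\rfloor\ge m_0/(2a)$ active units.
Each block meets $A_g$ with probability at least $\nu/(4a)$. Therefore
$\PP(t_g\ge a)\ge(1+\gamma)^{-a}\ge e^{-h/128}$, which proves the claim.

Each $g$ thus has $c_g\le d$ and $t_g\ge a$ with probability at least $1/L$, so
\begin{equation}\label{eq:some}
\PP(c_g\le d\text{ and }t_g\ge a\text{ for some }g)\ge1/2 .
\end{equation}
Hence $\Gamma\ge a/2\ge\Phi/512$.\qed

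\subsection{Proof of Theorem~\ref{thm:eq}}

Put $\rho=m/n$.

\textbf{Lower bound.} Use the distribution of Appendix~\ref{app:lower} with all
test units active. The estimates there used only $m/2\le m_0\le m$.

If $\rho<2^{11}$, take the rule of Case~1 with $L=1$. It is equivariant, and
Lemma~\ref{lem:contam} applies to the events $\{\hS=S\}$ with $j\in S$. This
gives $\EE N_\infty\ge\rho/128\ge\varphi/1024$.

If $\rho\ge2^{11}$, take $L=\lfloor\rho/512\rfloor\ge4$. By \eqref{eq:gamma},
$\Phi\ge\rho\ge512L$. Also $\Phi\ge\min\{m,\rho\log L\}\ge\varphi/6$, because
$2+\rho\le L^6$. We are in Case~3, with $a\ge4L$. Let the rule find the first
$g$ with $c_g\le d$ and $t_g\ge a$, and select the $a-g$ test units in $A_g$ with
the largest $X^{(0)}$. It selects nothing if there is no such $g$ or if there
are ties. This rule is equivariant, and $|\hS|$ determines $g$. So
Lemma~\ref{lem:contam} applies to $\{\hS=S\}$ for $j\in S$. With
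\eqref{eq:some},
\[
\EE N_\infty\ge\frac14\cdot\frac{3a}4\ge2^{-11}\Phi\ge2^{-14}\varphi .
\]

\textbf{Upper bound.} If $n\le2$, then $\varphi\ge m/3$ and we may report $\RR$.
Otherwise take $s=\lceil n/2\rceil$ and classify by $|\hS|$. With $x$ as in
Appendix~\ref{app:main}, put
\[
p_k=\PP(|\hS|=k\mid x),\qquad
e_k=\PP(w_{j,n+j}>\alpha/2\mid x,\ j\in\hS,\ |\hS|=k).
\]
These are known functions of the unordered covariates, and $e_k$ does not
depend on $j$ by equivariance. Call $k$ \emph{good} if $e_k\le\alpha/2$. If
$|\hS|$ is good, use the smaller of $\max_{i\in B}V_i$ and the threshold of
\eqref{eq:C} at level $\alpha/2$. This set is bounded. If $|\hS|$ is not good,
use \eqref{eq:C} at level $\alpha$.

The unordered covariates are a function of $\xi$, so the proof of
Theorem~\ref{thm:main}(a) gives coverage conditional on them as well. For good
$k$, the cap changes the threshold only if $w_{j,n+j}>\alpha/2$. Miscoverage is
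thus at most $\alpha/2+e_k\le\alpha$. The proof of Corollary~\ref{cor} then
gives coverage conditional on $\hS$.

Let $\lambda=\log(1+s/(2m))$. Then $\lambda\ge1/(1+4\rho)$ and
$e^{-\lambda}\le4\rho$. Apply \eqref{eq:cond} with $\mu=\log2$, $\ell=2/\alpha$,
and the lists of values with weight above $\alpha/2$. Since $b\le\ell$, we get
$\lambda ke_k\le2\log(1/p_k)+2/\alpha$. So every size that is not good satisfies
\[
p_k\le e^{1/\alpha-\alpha\lambda k/4}.
\]
Put $k_0=\lceil(8/\alpha)\{1+2\lambda^{-1}\log(1+4\rho)\}\rceil$. Using
$\sum_{k\ge1}ke^{-ck}\le c^{-2}$, the sizes above $k_0$ contribute to
$\EE N_\infty$ at most
\[
e^{1/\alpha}\sum_{k>k_0}ke^{-\alpha\lambda k/4}
\le e^{1/\alpha}e^{-\alpha\lambda k_0/8}\frac{64}{\alpha^2\lambda^2}
\le\frac{64e^{1/\alpha}}{\alpha^2}e^{-\lambda}
\le\frac{256e^{1/\alpha}}{\alpha^2}\rho .
\]
For $1\le|\hS|\le k_0$, the weights are the same as for the partition that
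merges all other sizes into one class. These sizes therefore contribute at
most $12\,\Phi(n,m,\alpha,k_0+1)$, and $k_0=O_\alpha((1+\rho)^2)$. If $\rho\le1$,
the second term of $\Phi$ is $O_\alpha(\rho)$. If $\rho>1$, the third is
$O_\alpha(\rho\log(2+\rho))$. Since also $N_\infty\le m$, the proof is
complete.\qed

\subsection{Proof of Proposition~\ref{prop:mc}}

Put $\omega^{(t)}=\pi_t^{-1}\circ\omega$ for $0\le t\le M$. By
Lemma~\ref{lem:post} and the bijection in its proof, these orderings are
i.i.d.\ uniform on $\Omega$ given $\xi$. Condition on $\xi$, on the multiset of
orderings, and on $E_{j,g}$. The true ordering $\omega^{(0)}$ is then uniform
among those that produce $E_{j,g}$, counted with multiplicity. So the law of
$T$ is given by the Monte Carlo weights, and the proof of
Theorem~\ref{thm:main}(a) applies. The proof of Corollary~\ref{cor} applies too,
because $\tau\circ\pi_t$ is uniform on $\Pi_j$.

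By \eqref{eq:two}, the units whose exact weight $w=w_{j,n+j}$ exceeds $\alpha/2$
contribute at most $\Psi(2/\alpha)$ to $\EE N_\infty$. Now condition on
$(\xi,\omega)$ such that $E_{j,g}$ holds and $w\le\alpha/2$, and put
$p=\PP(E_{j,g}\mid\xi)$. Let $I_t$ indicate that $\pi_t$ reproduces $E_{j,g}$,
and let $J_t=\ind\{\pi_t(n+j)=n+j\}$. Then $\EE I_t=p$ and $\EE I_tJ_t=pw$.

The set is unbounded only if $\sum_{t=1}^MI_t(J_t-\alpha)>-1$. This sum has mean
at most $-Mp\alpha/2$. Its variance is at most
$Mp\{w(1-2\alpha)+\alpha^2\}\le Mp\alpha$. If $Mp\alpha\ge4$, Chebyshev's
inequality bounds the probability by $16/(Mp\alpha)$; otherwise this bound is
trivial. Multiplying by $p$ and summing over the $Lm$ pairs $(j,g)$ gives
$16Lm/(\alpha M)$.\qed

\end{document}
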